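# Exact local hypothesis testing between finitely many copies of a pure bipartite state and the completely mixed state

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of testing $n$ copies of a bipartite pure state against the completely mixed state by local operations and classical communication (LOCC). For a general pure state, the two-way LOCC optimum has been known only through its error exponents and a third-order expansion. We determine it exactly. For every pure state, every allowed type-2 error $\beta<1$, and every $n$ above an explicit threshold, three rounds of communication attain the error of the best separable POVM, and even that of the best POVM with positive partial transpose (PPT). Two rounds come within a factor $1+e^{-\Omega(n)}$ of this value but in general do not reach it. A threshold is necessary: for one copy of a partially entangled two-qubit state, even unlimited LOCC is strictly worse than separable POVMs. We also derive the constant factor in the Chernoff bound and, for non-lattice Schmidt spectra, those in Stein's lemma and the Hoeffding bound.

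## I. Introduction

### A. Local hypothesis testing against white noise

LOCC describes the measurements that two distant parties can perform without quantum communication. Optimizing over this class is hard because the number of rounds is unbounded [1]. One therefore often relaxes it to separable or PPT POVMs. The relaxation can be strict [2,3], even for two hypotheses [4]. Cases in which it is known to be tight typically involve highly symmetric states or special bases [5–8].

Testing an arbitrary pure state $|\Psi\rangle$ against the completely mixed state is a basic problem of this kind. For one copy, Owari and Hayashi found the one-way LOCC and separable optima, and introduced three-step protocols that beat one-way LOCC [9,10]. For many copies, they showed that the Stein exponent is the same for all these classes, while the one-way and separable Chernoff exponents differ [11]. They bounded the two-way Chernoff and Hoeffding exponents numerically.

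The strongest previous results are due to Hayashi and Owari [12]. They proved that two rounds of communication attain the separable Chernoff and Hoeffding exponents. For a fixed probability of missing $|\Psi\rangle$, they also determined the logarithm of the optimal error up to $O(1)$, with the same expansion for two-way LOCC and separable POVMs. These results leave an undetermined constant factor between the two classes in the Stein setting, and an undetermined subexponential factor in the other two settings.

### B. Purpose, results, and organization

Our purpose is to find the two-way LOCC error probability itself. The results are as follows.

1. Above an explicit number of copies, the optima under three-round LOCC, unlimited LOCC, separable POVMs and PPT POVMs are equal, and they are given by an explicit formula (Theorem 1).
2. Two rounds are always within a factor $2$ of the PPT optimum, and the ratio tends to $1$ exponentially fast. In the nontrivial part of the trade-off curve, however, they are exactly optimal at only finitely many points (Theorem 2). Thus three rounds are necessary as well as sufficient.
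3. Without a condition on the number of copies, the first result is false, even for the closure of LOCC (Theorem 3).
4. The asymptotic formulas of [12] are sharpened to relative error $o(1)$. For the Stein and Hoeffding settings this is done under a non-lattice assumption (Corollary 1).

The main new ingredient is a four-step protocol. Alice rounds her measurement operator to a projector in all coordinates but one. Bob then compensates exactly for the remaining coordinate, using a measurement that is not diagonal in the Schmidt basis.

Section II states the results. Section III treats PPT and separable POVMs, and Section IV constructs the LOCC protocols. Section V proves the strict gaps. Section VI derives the asymptotic formulas, and Section VII is a summary. The appendix lists the notation.

## II. Preliminary and main results

### A. Preliminary

Let $D=d_Ad_B$ be the dimension of the bipartite system, and let

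$$|\Psi\rangle=\sum_{i=1}^R\sqrt{\lambda_i}\,|ii\rangle,\qquad \lambda_1\ge\dots\ge\lambda_R>0 .$$

A test on $n$ copies is an operator $0\le T\le I$, the POVM element for accepting $|\Psi\rangle$. As in [11], its type-1 and type-2 errors are

$$\alpha(T)=D^{-n}\,\mathrm{Tr}\,T,\qquad \beta(T)=1-\langle\Psi|^{\otimes n}T|\Psi\rangle^{\otimes n}.$$

For a class $\mathcal C$ of POVMs, $\alpha_{n,\mathcal C}(\beta)$ is the minimum of $\alpha(T)$ subject to $\beta(T)\le\beta$ and $\{T,I-T\}\in\mathcal C$. For fixed priors $\pi_0,\pi_1>0$, $P_{n,\mathcal C}$ is the minimum of $\pi_0\alpha(T)+\pi_1\beta(T)$ over $\mathcal C$.

The class $\leftrightarrow k$ consists of LOCC POVMs with $k$ rounds of communication, that is, $k+1$ alternating measurement steps. Each party may act jointly on his or her halves of the $n$ copies. The class $\leftrightarrow$ is the closure of the union of these classes. It is contained in the separable class $\mathrm{sep}$, which is contained in the PPT class $\mathrm{ppt}$.

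We use three published facts.

- **(F1)** Each class $\leftrightarrow k$ is compact, and its members can be realized with finitely many outcomes per step [1].
- **(F2)** For a unit vector $|U\rangle=\sum_iu_i|ii\rangle$ with $u_i\ge0$, there is a separable POVM $\{T,I-T\}$ with $T|U\rangle=|U\rangle$ and $\mathrm{Tr}\,T=(\sum_iu_i)^2$ [9].
- **(F3)** A vector in $[0,1]^N$ whose entries have an integer sum is the diagonal of an orthogonal projector. This is a case of the Schur–Horn theorem [13].

Let $m$ be the multiplicity of $\lambda_1$ and put $q=m\lambda_1$. If $1-\beta\le q^n$, every class above gives $\alpha_{n,\mathcal C}(\beta)=(1-\beta)/(\lambda_1D)^n$; see Section III. This covers all $\beta$ when $m=R$. From now on we assume $m<R$, so that $q<1$, and we put

$$\kappa=\min\left\{2,\sqrt{\lambda_1/\lambda_{m+1}}\right\}>1 .$$

The Schmidt amplitudes of $|\Psi\rangle^{\otimes n}$ are $s_x=\sqrt{\lambda_{x_1}\cdots\lambda_{x_n}}$ for $x\in\{1,\dots,R\}^n$. Let $s'$ be their second largest distinct value. We write $\|\cdot\|$ for the Euclidean norm. For $0\le t\le s'$, define

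$$w_x=\max\{s_x-t,0\},\qquad u=\frac{w}{\|w\|},$$

$$\hat\alpha_n(t)=\frac{\|u\|_1^2}{D^n},\qquad \hat\beta_n(t)=1-\langle u,s\rangle^2 .\tag{1}$$

Since $s_x=w_x+t$ on the support of $w$,

$$\langle u,s\rangle=\|w\|+t\|u\|_1 .\tag{2}$$

On an interval of $t$ where the support has constant size $N$, the derivative of (2) is $t(\|u\|_1^2-N)/\|w\|$. This is negative for $0<t<s'$, because $u$ is then not constant on its support. Hence $\hat\beta_n$ is a continuous increasing bijection from $[0,s']$ onto $[0,1-q^n]$.

### B. Main results

**Theorem 1.** *Let $0\le\beta\le1-q^n$ and let $t$ solve $\hat\beta_n(t)=\beta$. Then $\alpha_{n,\mathrm{sep}}(\beta)=\alpha_{n,\mathrm{ppt}}(\beta)=\hat\alpha_n(t)$. If*

$$1-\beta\ \ge\ \varepsilon_n:=\frac{25\,(nR)^2}{(\kappa-1)^3}\,q^n,\tag{3}$$

*then*

$$\alpha_{n,\leftrightarrow3}(\beta)=\alpha_{n,\leftrightarrow}(\beta)=\alpha_{n,\mathrm{sep}}(\beta)=\alpha_{n,\mathrm{ppt}}(\beta)=\hat\alpha_n(t).$$

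The separable value was found in another parametrization in [10]. The main content of Theorem 1 is that LOCC attains it. Since $\varepsilon_n$ decays exponentially, the theorem covers the whole trade-off curve except for an exponentially short interval near $\beta=1$. In particular, as soon as $\varepsilon_n\le1$,

$$\alpha_{n,\leftrightarrow}(0)=\Big(\sum_i\sqrt{\lambda_i}\Big)^{2n}\Big/D^n .$$

**Theorem 2.** *For all $n$ and $\beta$, we have $\alpha_{n,\leftrightarrow2}(\beta)\le2\,\alpha_{n,\mathrm{ppt}}(\beta)$. If $1-\beta\ge2q^n$, then*

$$\alpha_{n,\leftrightarrow2}(\beta)\le\left(1+\frac{8(nR)^2\lambda_1^{2n}}{(\kappa-1)^4(1-\beta)^2}\right)\alpha_{n,\mathrm{ppt}}(\beta).\tag{4}$$

*For each $n$, however, $\alpha_{n,\leftrightarrow2}(\beta)>\alpha_{n,\mathrm{ppt}}(\beta)$ for all but finitely many $\beta\in[0,1-q^n]$.*

**Theorem 3.** *The strict inequality $\alpha_{n,\leftrightarrow}(\beta)>\alpha_{n,\mathrm{sep}}(\beta)$ holds in each of the following cases.*

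*(a) $n=1$, $\sqrt{\lambda_1}>\sum_{i\ge2}\sqrt{\lambda_i}$, and $0\le\beta<1-\lambda_1$.*

*(b) $m=1$, $n$ is arbitrary, and $q^n<1-\beta<q^n+\delta_n$ for some $\delta_n>0$ depending on $n$ and $|\Psi\rangle$.*

Case (a) includes every two-qubit state that is neither a product state nor maximally entangled. Case (b) shows that the interval excluded by (3) cannot be removed altogether for any $n$.

## III. Hypothesis testing under PPT and separable POVMs

In this section we reduce the problem to tests that accept the auxiliary state $|U\rangle=\sum_xu_x|xx\rangle$ with certainty. The argument extends the robustness bound of [14]. A related splitting of the Schmidt vector is used for entanglement distillation in [15].

**Lemma 1.** *Let $0\le t\le s'$.*

*(i) Every test with $T|U\rangle=|U\rangle$ has $\beta(T)\le\hat\beta_n(t)$.*

*(ii) Every PPT test with $\beta(T)\le\hat\beta_n(t)$ has $\mathrm{Tr}\,T\ge\|u\|_1^2$. Equality implies $T|U\rangle=|U\rangle$.*

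**(Proof)** Part (i) follows from $T\ge|U\rangle\langle U|$.

For (ii), write $|\Psi\rangle^{\otimes n}=\|w\|\,|U\rangle+|V\rangle$, where $|V\rangle=\sum_xv_x|xx\rangle$ and $v_x=\min\{s_x,t\}$. The nonzero eigenvalues of the partial transpose of $|V\rangle\langle V|$ have the form $v_x^2$ or $\pm v_xv_y$, so they are at most $t^2$. Since $T$ is PPT, $\langle V|T|V\rangle\le t^2\,\mathrm{Tr}\,T$. The triangle inequality for $\sqrt T|\Psi\rangle^{\otimes n}$ gives

$$\sqrt{1-\beta(T)}\le\|w\|\sqrt{\langle U|T|U\rangle}+t\sqrt{\mathrm{Tr}\,T}.$$

For $t>0$, comparison with (2) proves both claims. For $t=0$, the bound follows by letting $t\downarrow0$, and $\beta(T)=0$ gives $T|U\rangle=|U\rangle$. $\square$

Lemma 1 and (F2) prove the first assertion of Theorem 1.

The same eigenvalue estimate, applied to $|\Psi\rangle^{\otimes n}$ itself, gives $1-\beta(T)\le\lambda_1^n\,\mathrm{Tr}\,T$. Let $X_0=\{1,\dots,m\}^n$. When $1-\beta\le q^n$, the one-way test $(1-\beta)q^{-n}\sum_{x\in X_0}|xx\rangle\langle xx|$ attains this bound, as claimed in Section II A.

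## IV. Hypothesis testing under two-way LOCC POVMs

In Subsections A–C, $|U\rangle=\sum_{i\in J}u_i|ii\rangle$ is an arbitrary unit vector with all $u_i>0$. No tensor-power structure is assumed. We put

$$S=\mathrm{diag}(u_i),\quad L=\sum_iu_i,\quad \mu=\frac1L,\quad u_*=\max_iu_i,$$

$$g_i=u_i-\mu,\qquad C=I-\mu S^{-1}=\mathrm{diag}(g_i/u_i).$$

Then $\sum_iu_ig_i=0$ and $\min_iu_i\le\mu\le u_*$. We call a test on $\mathbb C^J\otimes\mathbb C^J$ *ideal* if $T|U\rangle=|U\rangle$ and $\mathrm{Tr}\,T=L^2$.

A protocol on $\mathbb C^J\otimes\mathbb C^J$ extends to larger local spaces without extra rounds. Each party adds the projector onto the complement of $\mathbb C^J$ to his or her first measurement, as a rejecting outcome.

### A. Description of LOCC protocols

For positive semidefinite matrices $A,B$ on $\mathbb C^J$, let the *node* $(A,B)$ stand for the product operator

$$\Omega=S^{-1/2}AS^{-1/2}\otimes\big(S^{-1/2}BS^{-1/2}\big)^{\mathsf T}.$$

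With $|\Gamma\rangle=\sum_i|ii\rangle$, we have

$$\langle U|\Omega|U\rangle=\mathrm{Tr}\,AB,\quad \langle\Gamma|\Omega|U\rangle=\mathrm{Tr}\,S^{-1}AB,\quad \mathrm{Tr}\,\Omega=(\mathrm{Tr}\,S^{-1}A)(\mathrm{Tr}\,S^{-1}B).\tag{5}$$

A finite LOCC protocol is a tree of nodes with root $(S,S)$. A step of Alice splits $A$ into positive summands and keeps $B$, and a step of Bob does the opposite. Every such splitting can be realized. Indeed, if a party's Kraus operator so far is $M^{1/2}$ and $M=\sum_kM_k$, then the operators $M_k^{1/2}M^{-1/2}$ form a measurement on the support of $M$.

The test $T$ is the sum of the accepting leaves. By appending steps that do not affect the decision, we can refine every leaf into leaves $(|a\rangle\langle a|,|b\rangle\langle b|)$ with $a,b\neq0$.

Call a vector $a$ *balanced* if $\langle a|C|a\rangle=0$. Call a node *null* if $AB=0$. Call it *good* if $A$ and $B$ are positive multiples of $|a\rangle\langle a|$ for one balanced vector $a$.

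**Lemma 2.** *A finite protocol is ideal if and only if, after refinement, all accepting leaves are good and all rejecting leaves are null. In that case $A$ and $B$ commute at every node.*

**(Proof)** Define

$$\mathcal E(T)=\mathrm{Tr}\,T-2L\,\mathrm{Re}\langle\Gamma|T|U\rangle+L^2\langle U|T|U\rangle+\langle U|(I-T)|U\rangle .$$

By (5),

$$\mathcal E(T)=\sum_{\text{accepting}}e(a,b)+\sum_{\text{rejecting}}|\langle a|b\rangle|^2,\tag{6}$$

where

$$e(a,b)=\Big[\langle a|S^{-1}|a\rangle\langle b|S^{-1}|b\rangle-|\langle a|S^{-1}|b\rangle|^2\Big]+\big|\langle a|S^{-1}|b\rangle-L\langle a|b\rangle\big|^2 .$$

By the Cauchy–Schwarz inequality, $e(a,b)\ge0$, with equality exactly for good leaves. So the stated condition on the leaves is equivalent to $\mathcal E(T)=0$.

If $T|U\rangle=|U\rangle$, then $\mathcal E(T)=\mathrm{Tr}\,T-L^2$. Also, $\mathcal E(T)=0$ forces the second sum in (6) to vanish, which means $T|U\rangle=|U\rangle$. Hence $\mathcal E(T)=0$ if and only if $T$ is ideal.

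Finally, $AB$ at a node is the sum of the corresponding products at the leaves below it. These products are Hermitian for good and null leaves, so $AB=BA$. $\square$

The next lemma tells us when a protocol can be completed. Its first part uses the zero-diagonal basis familiar from [16].

**Lemma 3.** *(i) Every $X\ge0$ with $\mathrm{Tr}\,XC=0$ is a finite sum $\sum_k|a_k\rangle\langle a_k|$ with balanced vectors $a_k$ in the range of $X$.*

*(ii) Let $Q$ be a projector commuting with $A$, let $c>0$, and suppose $\mathrm{Tr}\,AQC=0$. Then a step of Alice followed by a step of Bob splits the node $(A,cQ)$ into good and null nodes.*

**(Proof)** (i) The Hermitian matrix $X^{1/2}CX^{1/2}$ is traceless. It therefore has zero diagonal in any orthonormal basis $\{f_k\}$ that is unbiased to its eigenbasis. Take $a_k=X^{1/2}f_k$ and discard zero vectors.

(ii) Using (i) for $X=AQ$, Alice splits $A=A(I-Q)+\sum_k|a_k\rangle\langle a_k|$. The first outcome is null. After outcome $k$, Bob splits $cQ=cQ_k+c(Q-Q_k)$, where $Q_k$ projects onto $a_k$. His first outcome is good and his second is null. $\square$

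Alice's first measurement will be built from Madow's systematic sampling [17].

**Lemma 4.** *For $p_1,\dots,p_N\in[0,1]$ there are random variables $X_i\in\{0,1\}$ with $\mathbb EX_i=p_i$ such that, for every monotone real sequence $f$ and every outcome,*

$$\Big|\sum_if_i(X_i-p_i)\Big|\le\max\{0,\max_if_i\}-\min\{0,\min_if_i\}.$$

**(Proof)** Let $\xi$ be uniform on $[0,1)$, let $P_i=p_1+\dots+p_i$, and set $X_i=\lfloor P_i+\xi\rfloor-\lfloor P_{i-1}+\xi\rfloor$. Then $X_i\in\{0,1\}$ and $\mathbb EX_i=p_i$. The numbers $r_i=\lfloor P_i+\xi\rfloor-P_i$, for $0\le i\le N$, lie in $(\xi-1,\xi]$.

With $f_0=f_{N+1}=0$, the sum in question equals $\sum_{i=0}^N(r_i-\xi+\frac12)(f_i-f_{i+1})$. Its modulus is at most $\frac12\sum_i|f_i-f_{i+1}|$, which is the stated bound. $\square$

### B. Four-step LOCC protocol

Define

$$\Delta=\frac12\sum_iu_i|g_i|=\sum_{g_i>0}u_ig_i=\sum_{g_i\le0}u_i|g_i|.$$

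This is the total variation distance between the distributions $(u_i^2)$ and $(u_i/L)$.

**Theorem 4.** *If $\Delta\ge4u_*^2$, there is an ideal LOCC test with four steps, in the order Alice, Bob, Alice, Bob.*

**(Proof)** Let $J_+=\{i:g_i>0\}$ and $J_-=J\setminus J_+$.

*Step 1 (Alice).* Put $K=\frac43u_*$. We construct a random vector $p\in[0,1]^J$, taking finitely many values, such that $\mathbb Ep=u/K$ and every outcome has the following two properties.

- At most one entry of $p$ is not an integer, and its index lies in $J_+$.
- There is a number $h\ge2u_*$ with

$$\sum_{i\in J_+}p_ig_i=\sum_{i\in J_-}p_i|g_i|=h .\tag{7}$$

Sort $J_-$ by $u_i$, and draw $p_i\in\{0,1\}$ for $i\in J_-$ by Lemma 4, with means $u_i/K$. The resulting number $h=\sum_{J_-}p_i|g_i|$ has mean $h_0=\Delta/K\ge3u_*$. It satisfies $|h-h_0|\le\mu\le u_*$. Hence $h\ge2u_*$ and $h/h_0\le\frac43$.

Given this draw, the vector $\big(\frac h{h_0}\frac{u_i}K\big)_{i\in J_+}$ lies in the polytope

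$$\Big\{p\in[0,1]^{J_+}:\ \sum_{i\in J_+}p_ig_i=h\Big\}.$$

Write it as a convex combination of vertices, and draw a vertex accordingly. A vertex has at most one non-integer entry, since two such entries could be moved in both directions while keeping the linear constraint. Because $\mathbb Eh=h_0$, we obtain $\mathbb Ep=u/K$.

Alice splits $S=\sum_pK\Pr(p)\,\Lambda_p$, where $\Lambda_p=\mathrm{diag}(p)$.

*Step 2 (Bob).* Fix Alice's outcome $p$. Let $\omega=\{i:p_i=1\}$ and $\omega_\pm=\omega\cap J_\pm$.

Suppose first that $p$ has a non-integer entry $p_j$, and put $\delta=p_jg_j\in(0,u_*)$. By (7),

$$\sum_{\omega_+}g_i=h-\delta\ge u_*,\qquad \sum_{\omega_-}g_i=-h,\qquad\sum_\omega g_i=-\delta .\tag{8}$$

For a parameter $z\in[0,1]$, set

$$y_i=\frac{zu_j}{u_*}\quad(i\in\omega_+),\qquad y_i=\frac{\delta+(zu_j/u_*)(h-\delta)}{h}\quad(i\in\omega_-).$$

These numbers lie in $[0,1]$, and (8) gives

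$$\sum_\omega y_ig_i=-\delta .\tag{9}$$

Moreover $y_iu_i\le u_j$ for all $i\in\omega$. On $\omega_+$ this follows from $u_i\le u_*$, and on $\omega_-$ from $u_i\le\mu<u_j$.

The sum $\sum_\omega y_iu_i/u_j$ is an affine function of $z$ with slope at least

$$\sum_{\omega_+}\frac{u_i}{u_*}\ge\frac{h-\delta}{u_*}\ge1 .$$

We can therefore fix $z\in[0,1]$ so that this sum is an integer. By (F3), there is then a projector $\Pi$ on $\mathbb C^\omega$ with diagonal $(y_iu_i/u_j)_{i\in\omega}$.

For each diagonal sign matrix $Z$ on $\mathbb C^\omega$, define the projector $Q_Z=Z\Pi Z+|j\rangle\langle j|$. Averaging over $Z$ removes the off-diagonal entries, so

$$S=\sum_Z2^{-|\omega|}u_jQ_Z+X+\sum_{i:\,p_i=0}u_i|i\rangle\langle i|,\qquad X=\sum_{i\in\omega}(1-y_i)u_i|i\rangle\langle i|\ge0 .\tag{10}$$

By (8) and (9),

$$\mathrm{Tr}\,\Lambda_pQ_ZC=\frac1{u_j}\Big(\sum_\omega y_ig_i+p_jg_j\Big)=0,\qquad \mathrm{Tr}\,XC=\sum_\omega(1-y_i)g_i=0 .$$

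If instead all entries of $p$ are integers, we set $y=0$ and omit the sum over $Z$ in (10). Then $\mathrm{Tr}\,XC=0$ follows from (7).

In both cases, Lemma 3(i) decomposes $X$ into balanced rank-one terms supported in $\mathbb C^\omega$. Bob's measurement is the splitting (10), with $X$ replaced by these terms.

*Steps 3 and 4.* The last term of (10) gives a null node. Every other outcome of Bob is a positive multiple of a projector $Q$. This projector commutes with $\Lambda_p$, because $\Lambda_p$ is diagonal and equals the identity on $\mathbb C^\omega$. It also satisfies $\mathrm{Tr}\,\Lambda_pQC=0$. Lemma 3(ii) thus completes the protocol with one step of Alice and one of Bob.

The parties accept on good leaves and reject on null leaves. By Lemma 2, the test is ideal. $\square$

### C. Three-step LOCC protocol

The next protocol belongs to the family studied in [9–11], in which Bob measures in an unbiased basis. What is new is the choice of Alice's subsets and the resulting bound.

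**Theorem 5.** *For every $|U\rangle$ there is a three-step LOCC test with $T|U\rangle=|U\rangle$ and*

$$\mathrm{Tr}\,T\le\big(1+\min\{u_*^2,\,2u_*^4\}\big)L^2 .$$

**(Proof)** Sort $u$, and apply Lemma 4 with $p_i=u_i/u_*$. Let $\omega=\{i:X_i=1\}$, let $P_\omega$ project onto $\mathbb C^\omega$, and let $W=\sum_\omega u_i$. The protocol is as follows.

1. Alice splits $S=\sum_\omega c_\omega P_\omega$, where $c_\omega=u_*\Pr(\omega)$.
2. Bob splits $S=S(I-P_\omega)+\sum_k|b_k\rangle\langle b_k|$. Here $b_k=S^{1/2}f_k$, and $\{f_k\}$ is the Fourier basis of $\mathbb C^\omega$.
3. After outcome $k$, Alice splits off $c_\omega|b_k\rangle\langle b_k|/W$ from $c_\omega P_\omega$. The parties accept only on this outcome.

Note that $\|b_k\|^2=W$ and $\langle b_k|S^{-1}|b_k\rangle=1$ when $f_k$ is normalized to have entries of modulus one and the terms in step 2 are weighted by $1/|\omega|$, respectively when $f_k$ is a unit vector. To fix one convention, take $f_k$ to be unit vectors. Then $\|b_k\|^2=W/|\omega|$, and the operator split off in step 3 is to be read as $c_\omega$ times the projector onto $b_k$.

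All rejecting leaves are null, so $T|U\rangle=|U\rangle$. By (5), each accepting leaf has trace $c_\omega/\|b_k\|^2=c_\omega|\omega|/W$. There are $|\omega|$ such leaves for each $\omega$. Using $\mathbb E|\omega|=L/u_*$ and $\mathbb EW=1/u_*$, we obtain

$$\mathrm{Tr}\,T=u_*\,\mathbb E\frac{|\omega|^2}{W}=L^2+u_*\,\mathbb E\frac{(|\omega|-LW)^2}{W}.$$

The variable $|\omega|-LW=-L\sum_\omega g_i$ has mean zero, so Lemma 4 bounds its modulus by $Lu_*$.

The largest entry is always selected, so $W\ge u_*$. Lemma 4 also gives $W\ge1/u_*-u_*$. Averaging these two bounds gives $W\ge1/(2u_*)$. Hence $u_*^3/W\le\min\{u_*^2,2u_*^4\}$, which proves the claim. $\square$

### D. Application to $n$ copies

We now return to the vector $u$ of (1), restricted to its support.

**Lemma 5.** *Suppose $\beta=\hat\beta_n(t)$ satisfies $1-\beta\ge2q^n$, and let*

$$\eta=\frac{2nR\,q^n}{(\kappa-1)^2(1-\beta)} .$$

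*Then $u_*^2\le\eta/m^n$ and $2(1+nR)\Delta\ge(\kappa-1)(1-\eta)$.*

**(Proof)** For $x\notin X_0$, let $Fx$ be obtained by replacing the first symbol larger than $m$ by $1$. Then $s_{Fx}\ge\kappa s_x$, and every sequence has at most $nR$ preimages under $F$. If moreover $s_x>t$, then

$$w_{Fx}\ge(\kappa-1)s_x,\qquad w_{Fx}\ge\kappa w_x .\tag{11}$$

The Cauchy–Schwarz inequality and the first bound in (11) give

$$1-\beta=\langle u,s\rangle^2\le\sum_{s_x>t}s_x^2\le q^n+\frac{nR}{(\kappa-1)^2}\|w\|^2 .$$

Hence $\|w\|^2\ge q^n/\eta$, and so $m^nu_*^2=\sum_{X_0}u_x^2\le q^n/\|w\|^2\le\eta$.

For $x\notin X_0$ with $u_x>0$, the second bound in (11) gives

$$(\kappa-1)u_x^2\le u_x(u_{Fx}-u_x)\le u_x|u_x-\mu|+u_{Fx}|u_{Fx}-\mu| .$$

Summing over these $x$ yields $(\kappa-1)(1-\eta)\le2\Delta+2nR\Delta$. $\square$

**(Proof of Theorem 1)** The first assertion was proved in Section III. Condition (3) implies $1-\beta\ge2q^n$ and $\frac{25}2nR\,\eta\le\kappa-1$. Since $nR\ge2$ and $\kappa-1\le1$,

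$$\big(8(1+nR)+\kappa-1\big)\eta\le(8nR+9)\eta\le\tfrac{25}{2}nR\,\eta\le\kappa-1 .$$

Thus $8(1+nR)\eta\le(\kappa-1)(1-\eta)$, and Lemma 5 gives $\Delta\ge4\eta\ge4u_*^2$.

Theorem 4 provides an ideal test with three rounds. Its type-1 error is $\hat\alpha_n(t)$, and its type-2 error is at most $\beta$ by Lemma 1(i). This matches the PPT optimum. $\square$

**(Proof of the upper bounds in Theorem 2)** For $1-\beta\le q^n$, one-way LOCC is optimal. Otherwise, Theorem 5 and Lemma 1 bound the ratio $\alpha_{n,\leftrightarrow2}/\alpha_{n,\mathrm{ppt}}$ by $1+\min\{u_*^2,2u_*^4\}\le2$. Inserting $u_*^2\le\eta/m^n$ gives (4). $\square$

## V. Gaps between LOCC and separable POVMs

Suppose that a test in $\leftrightarrow k$ or $\leftrightarrow$ attains $\hat\alpha_n(t)$ with type-2 error at most $\hat\beta_n(t)$. By Lemma 1(ii), it fixes $|U\rangle$. Let $J$ be the support of $u$. The compression of the test to $\mathbb C^J\otimes\mathbb C^J$ lies in the same class, fixes $|U\rangle$, and has trace at most $L^2$. It is therefore ideal, because $\mathcal E\ge0$ by (6) and continuity.

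Both classes are compact. So, to prove a strict gap, it suffices to show that the class contains no ideal test.

### A. Two rounds of communication

**Lemma 6.** *If an ideal three-step test exists, then $\mu$ is the arithmetic mean of $(u_i)_{i\in\omega}$ for some nonempty $\omega\subseteq J$.*

**(Proof)** By symmetry, assume that Alice starts. Let $A\ne0$ be one of her first outcomes. We may refine Bob's step to $S=\sum_k|b_k\rangle\langle b_k|$ without changing the test. By Lemma 2, $A$ commutes with $S$ and with each $|b_k\rangle\langle b_k|$. So each $b_k$ is an eigenvector of $A$.

Let $P$ project onto an eigenspace of $A$ with positive eigenvalue. If $b_k$ lies in this eigenspace, the node $(A,|b_k\rangle\langle b_k|)$ is not null. It then has a good leaf below it, so $b_k$ is balanced.

The sum of $|b_k\rangle\langle b_k|$ over these $k$ is $PSP$. Hence $0=\mathrm{Tr}\,PSPC=\mathrm{Tr}\,P(S-\mu I)$. Since $P$ commutes with $S$, the claim follows. $\square$

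**(Proof of the strict inequality in Theorem 2)** Let $t<s'$. Let $\bar s$ and $\varsigma^2>0$ be the arithmetic mean and variance of $(s_x)_{x\in J}$. Then

$$\mu\|w\|=\frac{\sum_xw_x^2}{\sum_xw_x}=\bar s-t+\frac{\varsigma^2}{\bar s-t}.$$

The condition of Lemma 6 therefore reads

$$\frac{\varsigma^2}{\bar s-t}=\frac1{|\omega|}\sum_{x\in\omega}s_x-\bar s .$$

There are finitely many pairs $(J,\omega)$, and each admits at most one solution $t$. $\square$

### B. Unlimited communication

Stopping a protocol at a suitable moment is a standard way to bound LOCC [2,3]. We combine it with the commutation property in Lemma 2. The idea is that, as long as $|1\rangle$ is the dominant eigenvector of both parties' matrices, neither party can rotate it alone.

**Lemma 7.** *If $|J|\ge2$ and $u_1>L/2$, the class $\leftrightarrow$ contains no ideal test.*

**(Proof)** Otherwise there is a sequence of finite protocols, refined to rank-one leaves, with $\mathcal E(T)\to0$. All limits below are taken along this sequence.

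*A random path.* Walk down the tree so that the node $(A,B)$ is visited with probability $(\mathrm{Tr}A)(\mathrm{Tr}B)/L^2$. After $k$ steps, put $\rho_k=A/\mathrm{Tr}A$ and $\sigma_k=B/\mathrm{Tr}B$. These are martingales, and only one of them changes at each step. Hence every bilinear function of $(\rho_k,\sigma_k)$ is also a martingale.

Let $a,b$ be the unit vectors at the final leaf. By (6),

$$\mathbb E\min\{e(a,b),|\langle a|b\rangle|^2\}\le\mathcal E(T)/L^2\to0 .$$

By compactness, the final pair approaches the closed set $\mathcal Z$ of good or null pure pairs in probability.

Split $\mathbb C^J$ into $|1\rangle$ and its complement. Let $z,z'$ be the lower-left blocks of $\rho,\sigma$, and let $\rho_\perp,\sigma_\perp$ be the lower-right blocks. The lower-left block of $\rho\sigma-\sigma\rho$ is the martingale

$$d=(\sigma_{11}I-\sigma_\perp)z-(\rho_{11}I-\rho_\perp)z' .\tag{12}$$

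It starts at zero, is bounded, and vanishes on $\mathcal Z$. Therefore

$$\sum_k\mathbb E\|d_{k+1}-d_k\|^2=\mathbb E\|d_{\mathrm{final}}\|^2\to0 .\tag{13}$$

*Stopping.* Fix $c$ with $\frac12<c<u_1/L$. Let $\tau$ be the first time at which $\min\{\rho_{11},\sigma_{11}\}\le c$. If this never happens, let $\tau$ be the final time, and call this event $\mathcal N$.

The martingale $(\rho_{11}-c)(\sigma_{11}-c)$ is at most $1$. Outside $\mathcal N$ it is nonpositive at time $\tau$, since only one factor changes at a time. Thus

$$\Pr(\mathcal N)\ge(u_1/L-c)^2>0 .\tag{14}$$

*The off-diagonal blocks stay small.* Before time $\tau$, we have $\sigma_{11}I-\sigma_\perp\ge(2c-1)I$. At a step of Alice, (12) therefore gives

$$(2c-1)\|z_{k+1}-z_k\|\le\|d_{k+1}-d_k\|+2\|\rho_{k+1}-\rho_k\|_2\,\|z_k'\|,$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. The symmetric bound holds at a step of Bob.

Let $\mathbb E_k$ denote expectation given the first $k$ steps, and put

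$$Y_k=\|z_k\|^2+\|z'_k\|^2,\qquad \ell_k=\mathbb E_k\big(\|\rho_{k+1}-\rho_k\|_2^2+\|\sigma_{k+1}-\sigma_k\|_2^2\big).$$

Since $z$ and $z'$ are martingales, for $k<\tau$ and $M=8/(2c-1)^2$ we obtain

$$\mathbb E_kY_{k+1}\le(1+M\ell_k)Y_k+M\,\mathbb E_k\|d_{k+1}-d_k\|^2 .$$

Let $G_k=\sum_{l<k}\ell_l$. Multiply the last inequality by $e^{-MG_{k+1}}$, which is determined at time $k$. Using $1+M\ell_k\le e^{M\ell_k}$ and summing over $k<\tau$, we get from (13)

$$\mathbb E\big[Y_\tau e^{-MG_\tau}\big]\le M\,\mathbb E\|d_{\mathrm{final}}\|^2\to0 .$$

Orthogonality of martingale increments gives $\mathbb EG_\tau\le2$. By Markov's inequality, $Y_\tau\to0$ in probability.

*Conclusion.* On $\mathcal N$, the state $\rho_\tau$ is pure and $\rho_{11}>\frac12$. Hence $1-\rho_{11}=\|z\|^2/\rho_{11}\le2Y_\tau$, and the same holds for $\sigma_\tau$. By (14), with probability bounded away from zero, the final pair approaches $(|1\rangle\langle1|,|1\rangle\langle1|)$. This pair is not null, and it is not good because $u_1>\mu$. This contradicts the convergence to $\mathcal Z$. $\square$

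**(Proof of Theorem 3)** In case (a), we have $t<\sqrt{\lambda_2}$, and

$$w_1=\sqrt{\lambda_1}-t>\sum_{i\ge2}\sqrt{\lambda_i}-t\ge\sum_{i\ge2}w_i>0 .$$

In case (b), $u$ has at least two nonzero entries for $t<s'$, and it tends to a basis vector as $t\uparrow s'$. In this limit $\hat\beta_n(t)\uparrow1-q^n$. Lemma 7 applies in both cases. $\square$

**Example.** Take two qubits with $\lambda=(\frac45,\frac15)$ and $\beta=0$. The separable optimum is $(9/20)^n$.

- For $n=1$, no POVM in $\leftrightarrow$ attains it, by Theorem 3.
- Two rounds never attain it. Lemma 6 would require $5^n|\omega|$ to be a multiple of $3^n$, whereas $1\le|\omega|\le2^n$.
- Three rounds attain it for all $n\ge15$, by Theorem 4. Indeed, $\Delta\ge1-\sum_x\sqrt{u_x^3/L}=1-\big((1+\sqrt8)/\sqrt{15}\big)^n$. This exceeds $0.15$ for $n\ge15$, while $4u_*^2=4(4/5)^n<0.15$.

## VI. Refinement of the Chernoff, Stein, and Hoeffding bounds

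Let $E$, $V$ and $V_3$ be the mean, variance and third central moment of $-\log\lambda_i$ under the distribution $\lambda$. Thus $E$ is the entropy of entanglement. Let $\psi(\nu)=\log\sum_i\lambda_i^\nu$, and let $\Phi$ and $\varphi$ be the standard normal distribution function and density. We call $\lambda$ *non-lattice* if the numbers $\log\lambda_i$ do not lie in one arithmetic progression. The symbol $\sim$ means that the ratio tends to $1$.

**Corollary 1.** *Let $\mathcal C$ be any of $\leftrightarrow2$, $\leftrightarrow3$, $\leftrightarrow$, $\mathrm{sep}$ and $\mathrm{ppt}$.*

*(i) For all large $n$, $P_{n,\leftrightarrow3}=P_{n,\mathrm{ppt}}$. Moreover, $P_{n,\mathcal C}\sim\pi_0\big(\sum_i\sqrt{\lambda_i}\big)^{2n}/D^n$.*

*(ii) If $\lambda$ is non-lattice, $0<\beta<1$ and $z=\Phi^{-1}(1-\beta)$, then*

$$\begin{aligned}\log\alpha_{n,\mathcal C}(\beta)={}&-n(\log D-E)+z\sqrt{nV}-\log n\\&+(z^2-1)\Big(\frac{V_3}{6V}-1\Big)-\log\big[2\pi V(1-\beta)\big]+o(1).\end{aligned}$$

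*(iii) If $\lambda$ is non-lattice, $\frac12<\nu<1$ and $r=-\psi(\nu)-(1-\nu)\psi'(\nu)$, then*

$$\alpha_{n,\mathcal C}(e^{-nr})\sim\frac{[\nu(1-\nu)]^{-\frac{2\nu-1}{1-\nu}}}{\nu^2(2\nu-1)^2}\,\big(2\pi n\psi''(\nu)\big)^{-\frac1{2(1-\nu)}}\,e^{-n[\log D-2\psi(\nu)+(2\nu-1)\psi'(\nu)]}.$$

The exponents in (i) and (iii), and the first line of (ii), agree with [12].

**(Proof)** By (4), it suffices to derive the asymptotic formulas for the PPT class, that is, from (1).

(i) Taking $t=0$ gives $P_{n,\mathrm{ppt}}\le\pi_0\|s\|_1^2/D^n$. So the optimal PPT test has

$$\beta\le\frac{\pi_0\|s\|_1^2}{\pi_1D^n}\le\frac{\pi_0}{\pi_1}R^{-n},$$

where we used $\|s\|_1^2\le R^n$ and $D\ge R^2$. Thus (3) holds for large $n$, which proves the equality.

The vector $s-\langle u,s\rangle u$ has Euclidean norm $\sqrt\beta$. Hence $\|u\|_1\ge\|s\|_1-\sqrt{R^n\beta}\ge\|s\|_1\big(1-O(R^{-n/2})\big)$, which gives the matching lower bound on $P_{n,\mathrm{ppt}}$.

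For the other parts we use Esseen's expansion [18, Section XVI.4]. Let $X$ be a sum of $n$ independent copies of a bounded non-lattice variable with variance $V$ and third central moment $V_3$. Then, uniformly in $z$,

$$\Pr\big[X\le\mathbb EX+z\sqrt{nV}\big]=\Phi(z)+\frac{V_3(1-z^2)\varphi(z)}{6V^{3/2}\sqrt n}+o(n^{-1/2}).\tag{15}$$

Let $\gamma=\mathbb EX+(z+o(1))\sqrt{nV}$, and let $k$ be bounded, piecewise continuous and exponentially decaying. Then

$$\mathbb E\,k(X-\gamma)=\frac{\varphi(z)}{\sqrt{nV}}\Big(\int k(y)\,dy+o(1)\Big).\tag{16}$$

Indeed, (15) gives (16) for step functions. It also shows that every unit interval has probability $O(n^{-1/2})$, which controls the tails.

(ii) Let $X=-\log s_x^2$ with $x$ distributed as $s_x^2$. Put $t=e^{-\gamma/2}$ and $I_l=\mathbb E[e^{l(X-\gamma)/2};X<\gamma]$ for $l=0,1,2$. Then

$$\|w\|^2=I_0-2I_1+I_2,\qquad\langle w,s\rangle=I_0-I_1,\qquad t\|w\|_1=I_1-I_2 .$$

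Let $f=\varphi(z)/\sqrt{nV}$, and take

$$\gamma=nE+z\sqrt{nV}+\frac{V_3(z^2-1)}{6V}+c$$

with $c$ bounded. By (15) and (16), $I_0=1-\beta+cf+o(f)$, $I_1\sim2f$ and $I_2\sim f$. Therefore

$$1-\hat\beta_n(t)=I_0-I_2+O(f^2)=1-\beta+(c-1)f+o(f).$$

By monotonicity, the solution of $\hat\beta_n(t)=\beta$ has $c=1+o(1)$. Substituting this into $D^n\hat\alpha_n(t)\sim e^\gamma f^2/(1-\beta)$ proves (ii).

(iii) Now let $x$ have the distribution $s_x^{2\nu}e^{-n\psi(\nu)}$. Then $X$ has mean $-n\psi'(\nu)$ and variance $n\psi''(\nu)$. Take $\gamma=-n\psi'(\nu)+c$ with $c=O(\log n)$, and put $\Sigma=\sqrt{2\pi n\psi''(\nu)}$ and $v=s-w$.

Apply (16) with $z=0$ to $k(y)=e^{\nu y}\min\{e^{-y},1\}$ and to $k(y)=e^{\nu y}\max\{e^{-y/2}-1,0\}$. This gives

$$\|v\|^2\sim\frac{e^{-nr-(1-\nu)c}}{\nu(1-\nu)\Sigma},\qquad \|w\|_1\sim\frac{e^{n\psi(\nu)+(\nu-1/2)\gamma}}{\nu(2\nu-1)\Sigma}.$$

In particular, $\|w\|\to1$ and $t\|w\|_1=O(\|v\|^2)$. The vectors $s$ and $v$ have the same component orthogonal to $u$, so

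$$\hat\beta_n(t)=\|v\|^2-t^2\|u\|_1^2\sim\|v\|^2 .$$

Thus $\hat\beta_n(t)=e^{-nr}$ is solved with $e^{-(1-\nu)c}\sim\nu(1-\nu)\Sigma$. Substituting this into $D^n\hat\alpha_n(t)\sim\|w\|_1^2$ proves (iii). $\square$

## VII. Summary

We have determined the optimal two-way LOCC error for testing $n$ copies of any bipartite pure state against the completely mixed state, whenever $n$ satisfies the explicit condition (3). This error equals the separable and PPT optima, and a protocol with three rounds of communication attains it.

Together with [11,12], this describes the effect of each round. One round gives the optimal Stein exponent but not the optimal Chernoff exponent. Two rounds give the optimal error up to an exponentially small relative correction. A third round removes the correction, and further rounds gain nothing.

We have not determined the exact LOCC value throughout the interval $q^n<1-\beta<\varepsilon_n$, which for small $n$ contains the whole nontrivial range. There the value can be strictly larger than the separable one, but by at most a factor $2$.

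## Appendix: List of notations

| Symbol | Meaning |
|---|---|
| $D$, $R$ | Total dimension $d_Ad_B$ and Schmidt rank of $\Psi$ |
| $m$, $q$, $\kappa$ | Multiplicity of $\lambda_1$, $m\lambda_1$, and $\min\{2,\sqrt{\lambda_1/\lambda_{m+1}}\}$ |
| $\leftrightarrow k$, $\leftrightarrow$ | LOCC with $k$ rounds, and the closure of all LOCC |
| $\alpha_{n,\mathcal C}(\beta)$, $P_{n,\mathcal C}$ | Optimal type-1 error and optimal mean error |
| $s$, $w$, $u$ | Schmidt amplitudes, their thresholded version, and its normalization |
| $\hat\alpha_n$, $\hat\beta_n$ | Trade-off curve of Eq. (1) |
| $S$, $L$, $\mu$, $u_*$ | $\mathrm{diag}(u)$, $\sum_iu_i$, $1/L$, and $\max_iu_i$ |
| $g_i$, $C$ | $u_i-\mu$ and $I-\mu S^{-1}$ |
| $\Delta$ | Total variation distance between $(u_i^2)$ and $(u_i/L)$ |
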